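\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{Proposition}{Proposition}
\newcounter{exampleno}
\newenvironment{Example}{\refstepcounter{exampleno}\medbreak\noindent
  {\sc Example~\theexampleno.} }{\nobreak\hfill$\Box$\medbreak}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill\rule{5pt}{5pt}\bigskip}
\newcommand{\ns}{\mathbb{N}}
\newcommand{\zs}{\mathbb{Z}}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\ls}{\mathbb{L}}

\title{\bf Reciprocal generating functions\\ for factorial walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A factorial walk may move from the integer $k$ to any point of a finite
modification of the interval $[0,k]$. Banderier, Bousquet-M\'elou, Denise,
Flajolet, Gardy and Gouyou-Beauchamps proved that such walks have an algebraic
generating function $F$, given by a product over certain roots of a polynomial
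called the kernel. We derive their theorem from one comparison of degrees,
which shows that $1/F$ is a polynomial factor of the kernel. The roots do not
have to be expanded, counted, proved distinct, or substituted into~$F$. The
argument extends to arbitrary starting points and to rules modified near the
origin.
\end{abstract}

\section{Introduction}

When the objects of a combinatorial class can be grown one unit at a time, each
from a unique parent, they form a {\em generating tree\/}~\cite{West,ECO}. In
good cases every node carries an integer label, and a rewriting rule gives the
labels of its children in terms of its own. Reading the labels along a branch
produces a {\em walk\/} on the half-line, which starts at the label of the
root, or {\em axiom}. To count objects by size is then to count walks by
length.

\begin{Example}\label{ex-intro}{\em Three factorial rules}\\
Take the axiom $(0)$ and one of the rules
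\[
\begin{array}{l@{\qquad}l}
(k)\leadsto(0)(1)\cdots(k-1)(k)(k+1), & (1.a)\\
(k)\leadsto(0)(1)\cdots(k-1)(k+1), & (1.b)\\
(k)\leadsto(0)(1)\cdots(k-2)(k+1). & (1.c)
\end{array}
\]
The first two give the Catalan and the Motzkin numbers. In all three, the
successors of $k$ fill the interval $[0,k]$, apart from a few changes near~$k$.
\end{Example}

Rules of this kind are called {\em factorial\/} by Banderier, Bousquet-M\'elou,
Denise, Flajolet, Gardy and Gouyou-Beauchamps. The central result of their
paper~\cite[Proposition~5]{GFGT} states that the associated generating function
$F(z,u)$ is algebraic, and expresses it through those roots $u$ of an explicit
polynomial $K(z,u)$, the {\em kernel}, that are finite at $z=0$.

There are two standard routes to such a formula, and both go through a
preliminary study of the roots. The {\em kernel method}, used in~\cite{GFGT}
and in~\cite{BoPe,BaFl,BaMe,Bo}, counts the finite roots, checks that they are
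distinct, and substitutes them into a functional equation for $F$. The {\em
Wiener--Hopf method\/} sorts the roots, builds from them two factors of the
kernel, expands one in powers of $u$ and the other in powers of $1/u$, and then
separates positive from negative exponents; see Gessel~\cite{Ge}, and
Buchacher~\cite[Section~3]{Bu} for a very short version in the case of steps
$\pm1$. For related models, algebraicity has also been obtained from division
theorems for power series~\cite{HaKo} and from context-free
grammars~\cite{Du,BaDr}.

We show here that the preliminary study can be omitted, because the series $F$
supplies the factorization of the kernel by itself. The paper has two parts.
\begin{itemize}
\item[---] {\em Factorial walks.} The rule gives an identity $KF=R$, where $R$
is a polynomial in $u$. We read it as $K=R\cdot(1/F)$ and compare degrees, to
find that $1/F$ is a polynomial in $u$ as well. The whole theorem follows, and
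the number of finite roots comes out as a by-product
(Section~\ref{sec-main}).
\item[---] {\em Modified walks.} A change of axiom costs one Euclidean
division, and a change of the rule near $0$ costs one finite linear system
(Section~\ref{sec-mod}). In~\cite{GFGT}, the latter extension is announced and
worked out on two examples.
\end{itemize}

\paragraph{Notations.}
Let $f_{n,k}$ count the walks that have $n$ steps and end at $k$, and set
\[
f_n(u)=\sum_{k\ge0}f_{n,k}u^k,\qquad F(z,u)=\sum_{n\ge0}f_n(u)z^n .
\]
We compute in the ring $\zs[u][[z]]$ of power series in $z$ whose coefficients
are polynomials in $u$. If these coefficients have bounded degree, the series
is a {\em polynomial in $u$}, with coefficients in $\zs[[z]]$. Degrees of
polynomials always refer to $u$. A series is {\em algebraic\/} if it is so over
$\qs(z,u)$.

Roots are listed with their multiplicities. They are taken in the field of
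Puiseux series, that is, of complex Laurent series in $z^{1/d}$ for some
$d\ge1$, which is algebraically closed~\cite[Theorem~6.1.5]{St}. Such a series
is {\em infinite\/} (at $z=0$) if it contains a negative power of $z$, and {\em
finite\/} otherwise. The field serves only to give a meaning to these two
words, which occur in the statement of the theorem. For algebraicity, any
algebraic closure of $\qs((z))$ would do.

\section{Factorial walks and the factors of the kernel}
\label{sec-main}

Fix a finite multiset $A$ of integers (the extra jumps) and a finite set $B$ of
positive integers (the lengths of the forbidden backward jumps). The
corresponding {\em factorial walks\/} on $\ns=\{0,1,2,\ldots\}$ obey the rule
\begin{equation}\label{rule}
(k)\leadsto \bigl([0,k-1]\setminus(k-B)\bigr)\ \cup\ (k+A),
\end{equation}
in which multiplicities add up and negative labels are discarded. In this
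section the axiom is~$(0)$. Let $a$ and $b$ be the least nonnegative integers
such that $A$ and $-B$ lie in $[-b,a]$, and put
\[
P(u)=\sum_{\alpha\in A}u^\alpha-\sum_{\beta\in B}u^{-\beta}
=\sum_{j=-b}^{a}p_ju^j,\qquad
D(u)=u^b(1-u),\qquad N(u)=D(u)P(u)-u^b .
\]
The {\em kernel\/} is the following polynomial, of degree $a+b+1$:
\begin{equation}\label{kernel}
K(z,u)=D(u)-zN(u)=u^b(1-u)+zu^b-zu^b(1-u)P(u).
\end{equation}

\paragraph{The equation.}
We begin, as in~\cite{GFGT}, by adding one step to a walk. We have
$f_n=M[f_{n-1}]$, where the linear operator $M$ lists the successors of a
label:
\[
M[u^k]=\frac{1-u^k}{1-u}+u^kP(u)-e_k(u).
\]
Here $e_k$ collects the terms of $u^kP(u)$ with a negative exponent, so it is a
combination of $u^{-1},\ldots,u^{-b}$. Multiplying by $D$ gives
$D\,M[u^k]=Nu^k+(u^b-De_k)$, and the term in parentheses is a polynomial of
degree at most $b$. By linearity, for $n\ge1$ there is a polynomial $r_n$ such
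that
\begin{equation}\label{step}
Df_n-Nf_{n-1}=r_n,\qquad \deg r_n\le b .
\end{equation}
Since $f_0=1$, this says that
\begin{equation}\label{KFR}
KF=R,\qquad\hbox{where}\quad R(z,u)=D(u)+\sum_{n\ge1}r_n(u)z^n .
\end{equation}
The series $R$ is a polynomial in $u$, with leading term $-u^{b+1}$.

\paragraph{The reciprocal.}
As $f_0=1$, the series $F$ has a reciprocal $Q=\sum_{n\ge0}q_n(u)z^n$ in
$\zs[u][[z]]$, with $q_0=1$. Equation~\eqref{KFR} becomes
\begin{equation}\label{KRQ}
K=RQ,
\end{equation}
and the coefficient of $z^n$ in this identity reads
\[
Dq_n=[z^n]K-(r_1q_{n-1}+\cdots+r_nq_0).
\]
If $q_0,\ldots,q_{n-1}$ have degree at most $a$, the right-hand side has degree
at most $a+b+1$. Since $D$ has degree $b+1$, we get $\deg q_n\le a$. By
induction, {\em $Q$ is a polynomial in $u$}.

Thus $-R$ is a monic divisor of the polynomial $K$. Its roots, and hence its
coefficients, are algebraic over $\qs(z)$. Therefore $F=R/K$ is algebraic.

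\paragraph{The roots.}
It remains to see how the roots of $K$ are shared between $R$ and $Q$.
\begin{itemize}
\item[---] If $w$ is infinite, then $R(z,w)\neq0$, because $-w^{b+1}$ contains
a lower power of $z$ than any other term of $R(z,w)$.
\item[---] If $w$ is finite, then $Q(z,w)\ne0$, because $Q(z,w)=1+O(z)$.
\end{itemize}
By~\eqref{KRQ}, the roots of $R$ are therefore exactly the finite roots of $K$,
and those of $Q$ are exactly the infinite ones, multiplicities included. The
leading coefficient of $R$ is $-1$. When $a\ge1$, that of $K$ is $p_az$, so
that of $Q$ is $-p_az$. This determines both sides of $F=R/K=1/Q$. Finally, we
may set $u=1$ or $u=0$ in~\eqref{KFR}: we have $K(z,1)=z$, while $K(z,0)$ is
$-p_{-b}z$ if $b>0$ and $1+z-p_0z$ if $b=0$. This completes the proof of the
theorem of~\cite{GFGT}, which we now state.

\begin{Proposition}\label{main}
The kernel~\eqref{kernel} has $b+1$ finite roots $u_0,\ldots,u_b$ and $a$
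infinite roots $v_1,\ldots,v_a$. The walks that start at $0$ and
obey~\eqref{rule} have an algebraic generating function, namely
\[
F(z,u)=-\frac{\prod_{i=0}^b(u-u_i)}{K(z,u)};
\qquad\hbox{for $a\ge1$, also}\quad
F(z,u)=-\frac{1}{p_az\prod_{i=1}^a(u-v_i)} .
\]
The walks with a free endpoint are counted by
\[
F(z,1)=-\frac1z\prod_{i=0}^b(1-u_i),
\]
and those that end at $0$ by
\[
F(z,0)=\frac{(-1)^{b+1}}{p_{-b}\,z}\prod_{i=0}^b u_i
\quad(b>0,\ p_{-b}\neq0),\qquad\quad
F(z,0)=\frac{u_0}{1+z-p_0z}\quad(b=0).
\]
\end{Proposition}

The two side conditions lose nothing. The condition $a\ge1$ is implicit
in~\cite{GFGT}; if $a=0$, the walks never leave $0$ and $F=1/(1-p_0z)$. If
$b>0$ and $p_{-b}=0$, the jump $-b$ is removed by $B$ and restored by $A$, and
it can be deleted from both. We also note that the arXiv version of~\cite{GFGT}
prints the first formula for $F(z,0)$ with ``$b<0$'' for $b>0$, and with the
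prefactor $(-1)^b/z$. This is the case $p_{-b}=-1$, where the jump $-b$ is
forbidden. The factor $p_{-b}$ is needed in general: for $A=\{-2,1\}$ and
$B=\{1\}$, it reverses the sign.

The factorization~\eqref{KRQ} is itself classical. It is the Weierstrass (or
Hensel) factorization of $K$ and, after division by $D$, a Wiener--Hopf
factorization as in~\cite{Ge}. Comparing exponents on the two sides of an
identity is a familiar device in both theories, and the link between
recurrences and division is the theme of~\cite{HaKo}. The bound $\deg Q\le a$
also has a known combinatorial counterpart: a walk is a sequence of {\em
prime\/} walks, each of which rises by at most $a$ (see~\cite{BaDr}). Our
contribution is only the proof, in which both factors are obtained
from~\eqref{KFR} with no preparation theorem, no decomposition of walks and no
prior information on the roots.

\begin{Example}\label{ex-b0}{\em Catalan numbers and their relatives}\\
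Suppose that $b=0$. Then $R=u_0-u$, and setting $u=1$ in~\eqref{KFR} gives
$u_0=1+y$, where $y=zF(z,1)$. The equation $K(z,u_0)=0$ becomes
\[
y=z\bigl(1+yP(1+y)\bigr).
\]
For Rule~$(1.a)$ we have $P=1+u$, and we find the Catalan equation
$y=z(1+y)^2$. For Rule~$(1.b)$ we have $P=u$, and we find the Motzkin equation
$y=z(1+y+y^2)$. The choice $P=1+u+\cdots+u^{m-1}$ gives $y=z(1+y)^m$, the
equation of $m$-ary trees.
\end{Example}

\begin{Example}{\em A forbidden backward jump}\\
For Rule~$(1.c)$ we have $a=b=1$ and $K=u-u^2+z(1-u^2+u^3)$. The first levels
of the tree give
\begin{align*}
F&=1+uz+u^2z^2+(1+u^3)z^3+O(z^4),\\
R=KF&=u-u^2+z+uz^2+uz^3+O(z^4),\\
Q=1/F&=1-uz-z^3+O(z^4).
\end{align*}
The high powers of $u$ disappear from the reciprocal, as they must. Since $Q$
has leading term $-zu$, it equals $1/F(z,1)+z(1-u)$. Its root is $v_1=1+1/y$,
again with $y=zF(z,1)$, and $K(z,v_1)=0$ gives
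$y(1+y)=z\bigl((1+y)^2+y^3\bigr)$, as in~\cite[Example~10]{GFGT}.
\end{Example}

\section{Modified walks}
\label{sec-mod}

We keep the polynomials $R$ and $Q$ of Section~\ref{sec-main}. Let $\ls$ be the
field generated over $\qs(z)$ by the coefficients of $R$. It is an algebraic
extension of $\qs(z)$, so every element of $\ls(u)$ is algebraic. Both $R$ and
$Q=K/R$ belong to $\ls[u]$.

\subsection{Arbitrary axioms}

Let $F^{[s]}(z,u)=\sum_{n\ge0}M^n[u^s]\,z^n$ be the generating function of the
walks that obey~\eqref{rule} and start at $s\in\ns$.

\begin{Proposition}\label{axiom}
Let $T_s\in\ls[u]$ be the quotient in the Euclidean division of $u^sD$ by $R$.
Then $F^{[s]}=T_s/Q$. In particular, $F^{[s]}$ is algebraic.
\end{Proposition}

\Proof
The derivation of~\eqref{step} did not involve the axiom. Hence
$KF^{[s]}=u^sD+\rho$, where $\rho=\sum_{n\ge1}\rho_n(u)z^n$ and
$\deg\rho_n\le b$. By~\eqref{KRQ}, the series $T=QF^{[s]}=\sum_nt_n(u)z^n$
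satisfies
\[
u^sD=RT-\rho .
\]
Thus $t_0=u^s$ and $Dt_n=\rho_n-(r_1t_{n-1}+\cdots+r_nt_0)$ for $n\ge1$, so
that $\deg t_n\le s$ by induction. Therefore $T$ is a polynomial in $u$. As
$\deg\rho<\deg R$, the displayed identity is the Euclidean division of $u^sD$
by $R$, and $T=T_s$.
\qed

The factorial ECO-systems of~\cite{GFGT} are, by definition, factorial walks
with shifted labels. Proposition~\ref{axiom} thus covers all of them, whatever
their axiom.

\subsection{Changes near the origin}

Consider now another rule on $\ns$, in which each label has finitely many
successors, and let $\widetilde M$ be its operator. We call it a {\em
modification near $0$\/} of~\eqref{rule} if the polynomial
\[
\delta_k=\widetilde M[u^k]-M[u^k]
\]
is the same for all large $k$. This allows any change in the successors of
finitely many labels. It also includes the rules considered at the end
of~\cite[Section~3]{GFGT},
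\[
(k)\leadsto\bigl([0,k-1]\setminus(C\cup(k-B))\bigr)\ \cup\ (k+A)
\]
with $C\subset\ns$ finite, since then $\delta_k=-\sum_{\gamma\in C}u^\gamma$
for $k>b+\max C$. The operator $\widetilde M-M$ has finite rank, so we can use
the usual treatment of finite rank perturbations, which underlies the
Sherman--Morrison--Woodbury formula.

\begin{Proposition}\label{origin}
For every modification near $0$ of~\eqref{rule} and every axiom $(s)$, the
generating function $\widetilde F(z,u)$ of the walks belongs to $\ls(u)$, and
$\widetilde F(z,1)$ belongs to $\ls$. Both series are therefore algebraic.
\end{Proposition}

\Proof
Assume that $\delta_k=\delta_m$ for $k\ge m$, and let $d$ bound the degrees of
all the $\delta_k$. For a polynomial $g=\sum_kg_ku^k$, we have
\[
\widetilde M[g]-M[g]=g(1)\,\delta_m+\sum_{k<m}g_k(\delta_k-\delta_m)
=\sum_{j=0}^d\lambda_j[g]\,u^j ,
\]
where each $\lambda_j[g]$ is a fixed integer combination of
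$g(1),g_0,\ldots,g_{m-1}$. Let these linear maps act on $\zs[u][[z]]$
coefficient by coefficient, and put $x_j=\lambda_j[\widetilde F]\in\zs[[z]]$.
The equation $\widetilde F=u^s+z\widetilde M[\widetilde F]$ takes the form
$(1-zM)[\widetilde F]=u^s+z\sum_jx_ju^j$. Applying $\sum_nz^nM^n$ to it gives
\begin{equation}\label{perturb}
\widetilde F=F^{[s]}+z\sum_{j=0}^dx_jF^{[j]},
\end{equation}
and applying $\lambda_i$ then gives
\begin{equation}\label{system}
x_i=\lambda_i[F^{[s]}]+z\sum_{j=0}^d\lambda_i[F^{[j]}]\,x_j
\qquad(0\le i\le d).
\end{equation}
For every $j\in\ns$, we have $F^{[j]}=T_j/Q$ with $T_j,Q\in\ls[u]$, and neither
$Q(z,1)$ nor $Q(z,0)$ is zero. Hence the value of $F^{[j]}$ at $u=1$ and its
coefficients in $u$ all lie in $\ls$, and so do the coefficients of the linear
system~\eqref{system}. These coefficients are also power series in $z$, so the
determinant of the system is $1+O(z)\neq0$. Thus every $x_j$ lies in $\ls$, and
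\eqref{perturb} gives the result.
\qed

\begin{Example}{\em The Motzkin rule with no backward jump to $1$}\\
Take $A=C=\{1\}$, $B=\emptyset$ and $s=0$. The unmodified rule is $(1.b)$. Let
$y=z(1+y+y^2)$ be the series of Example~\ref{ex-b0}, and set $t=y/(1+y)$. Then
$R=1+y-u$ and $Q=z/y+z(1-u)$, so that
\[
zF^{[0]}=\frac{y(1-t)}{1-tu},\qquad F^{[1]}=(u+y)F^{[0]} .
\]
The only nonzero form is $\lambda_1[g]=-\sum_{k\ge2}g_k$, and~\eqref{system}
reduces to $zx_1=-yt^2-(yt+y^2t^2)\,zx_1$. Substituting its solution
into~\eqref{perturb}, we obtain
\[
\widetilde F(z,1)=\frac yz\cdot\frac{1+2y+2y^2}{1+2y+2y^2+y^3+y^4}
=1+z+2z^2+3z^3+6z^4+12z^5+O(z^6),
\]
in agreement with the expansion in~\cite[Example~11]{GFGT}.
\end{Example}

\begin{thebibliography}{99}

\bibitem{GFGT}
C.~Banderier, M.~Bousquet-M\'elou, A.~Denise, P.~Flajolet, D.~Gardy, and
D.~Gouyou-Beauchamps.
Generating functions for generating trees.
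{\em Discrete Math.}, 246:29--55, 2002. arXiv:math/0411250.

\bibitem{BaDr}
C.~Banderier and M.~Drmota.
Combinatorics and asymptotics of positive systems of linear catalytic
equations. arXiv:2605.22241, 2026.

\bibitem{BaFl}
C.~Banderier and P.~Flajolet.
Basic analytic combinatorics of directed lattice paths.
{\em Theoret. Comput. Sci.}, 281:37--80, 2002.

\bibitem{BaMe}
C.~Banderier and D.~Merlini.
Lattice paths with an infinite set of jumps.
Report ALCOMFT-TR-02-24, 2002.

\bibitem{ECO}
E.~Barcucci, A.~Del~Lungo, E.~Pergola, and R.~Pinzani.
ECO: a methodology for the enumeration of combinatorial objects.
{\em J. Differ. Equations Appl.}, 5:435--490, 1999.

\bibitem{Bo}
M.~Bousquet-M\'elou.
Discrete excursions.
{\em S\'em. Lothar. Combin.}, 57, Article B57d, 2008. arXiv:math/0701171.

\bibitem{BoPe}
M.~Bousquet-M\'elou and M.~Petkov\v{s}ek.
Linear recurrences with constant coefficients: the multivariate case.
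{\em Discrete Math.}, 225:51--75, 2000.

\bibitem{Bu}
M.~Buchacher.
$x(1-t(x+x^{-1}))F(x;t)=x-tF(0;t)$.
arXiv:2512.21753, 2025.

\bibitem{Du}
P.~Duchon.
On the enumeration and generation of generalized Dyck words.
{\em Discrete Math.}, 225:121--135, 2000.

\bibitem{Ge}
I.~M. Gessel.
A factorization for formal Laurent series and lattice path enumeration.
{\em J. Combin. Theory Ser.~A}, 28:321--337, 1980.

\bibitem{HaKo}
H.~Hauser and C.~Koutschan.
Multivariate linear recurrences and power series division.
{\em Discrete Math.}, 312:3553--3560, 2012.

\bibitem{St}
R.~P. Stanley.
{\em Enumerative Combinatorics, Volume~2}.
Cambridge University Press, 1999.

\bibitem{West}
J.~West.
Generating trees and the Catalan and Schr\"oder numbers.
{\em Discrete Math.}, 146:247--262, 1995.

\end{thebibliography}

\end{document}
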